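\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\Soo}{\mathsf{S}_\infty}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{The largest component in a concatenation of random matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic law of the largest component of the diagram $\mathsf{Br}_n(t)$ formed by $t$ uniform perfect matchings on $2n$ vertices, with no restriction on the relative growth of $n$ and $t$. For odd $n$, the central limit theorem for the transverse string, proved by Burghart and Th\'evenin for fixed $n$, holds if and only if $t/n\to\infty$, and its error is then of exact order $\sqrt{n/t}$. For $t$ of order $n$ there is a giant component of random relative size, for both parities of $n$. The remaining regimes have Gumbel-type limit laws. We also express the density of loops of any given size through the zeros of the $n$-th Legendre polynomial. The proofs rest on an exact coding of the components by P\'olya urns.
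\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection*{Brauer diagrams}

Perfect matchings drawn between two columns of $n$ points form a basis of the Brauer algebra \cite{Bra37}, and they are multiplied by placing them side by side. Keeping all vertices and edges of a product of random basis elements leads to the following model.

Let $\mathbf X_0,\mathbf X_1,\dots$ be disjoint sets of $n$ vertices, called \emph{levels}. Independently for each $i\ge1$, choose a uniform perfect matching of $\mathbf X_{i-1}\cup\mathbf X_i$, called \emph{layer} $i$. The random Brauer diagram $\Br_n(t)$ consists of levels $0,\dots,t$ and layers $1,\dots,t$, and $\Br_n(\infty)$ is the union of these diagrams. A component of $\Br_n(t)$ is one of the following:
\begin{itemize}
\item a \emph{loop}, that is, a cycle (possibly on two vertices);
\item a \emph{transverse string}, that is, a path from level $0$ to level $t$;
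\item a \emph{sling}, that is, a path with both ends in level $0$ or both in level $t$.
\end{itemize}
The \emph{size} of a component is its number of vertices.

\subsection*{Earlier work}

The model and the terminology are due to Burghart and Th\'evenin \cite{BT}, who fix $n$ and let $t\to\infty$. They show that there is a giant component exactly when $n$ is odd. It is the eventually unique transverse string, and its size satisfies a central limit theorem with mean $\frac{2n+1}{3}t$ and variance $v_nt$, where
\[
 v_n=\tfrac4{135}(n-1)(n+2)(2n+1);
\]
see \cite[Theorem~2]{BT}. They also count loops by shape, and leave open the count by size \cite[Remark~9]{BT}. Their renewal times are layers crossed by at most one edge. Such layers are exponentially rare in $n$, whereas we will see that the diagram decorrelates over order $n$ layers.

Lefevere and Tasaki \cite{LT} study the \emph{number} of crossings in a hierarchical mirror model built from uniform matchings. The kernel \eqref{eq:kernel} below and its mean appear there, along with bounds similar to Lemma~\ref{lem:K}(i). We know of no earlier result on the sizes of the components of $\Br_n(t)$ when $n$ grows.

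Uniform pairings also describe random walk loop soups conditioned on their edge counts \cite{Wer16}. In the continuum, conditioning on local time leads to Kingman's coalescent and to Wright--Fisher diffusions \cite{Ald98,WY98,AHS}, and \cite{LWZ} connects this with discrete population models. Theorem~\ref{thm:crit} is in the spirit of these works, although we do not use their results.

\subsection*{Structure of the paper}

The results are stated in Section~\ref{sec:results}, and the urn coding is set up in Section~\ref{sec:urn}. Sections~\ref{sec:string} and~\ref{sec:loops} treat $t\gg n$, Section~\ref{sec:crit} treats $t\asymp n$, and Section~\ref{sec:short} treats $t\ll n$.

\subsection*{Notation}

We assume $n\ge2$ and put $m=\lfloor n/2\rfloor$. Let $\theta=\frac12$ if $n$ is even and $\theta=\frac32$ if $n$ is odd. Falling and rising factorials are written $(x)_r$ and $x^{(r)}$. We write $K_t$ for the number of transverse strings of $\Br_n(t)$, with $K_0=n$. The sizes of its largest component and its largest loop are $L_n(t)$ and $L^\circ_n(t)$. The letters $c,C$ denote positive absolute constants that may change from line to line. We set $d(X)=\sup_x|\bP[X\le x]-\Phi(x)|$, where $\Phi$ is the standard normal distribution function. Finally, $\mathsf G$ is a Gumbel variable, so $\bP[\mathsf G\le x]=\exp(-e^{-x})$.

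\subsection*{Main mathematical tools}

We regard the arcs leaving a level to the right as a population of $m$ individuals. It reproduces by a Chinese restaurant process \cite{Pit06}, and its families are the components. (For the cycles formed by a single matching, see \cite{Pip13}.) The giant component then becomes the beta-binomial Gibbs sampler of \cite{DKS08}, to which we apply Nagaev's spectral method \cite{HH01} uniformly in $n$. Loops are handled by an explicit hypergeometric martingale. For short diagrams we follow a component edge by edge, and use the martingale of Davis \cite{Dav90} for reinforced random walks.

\section{Main Results}\label{sec:results}

For odd $n$, let $\Soo(t)$ be the transverse string if $K_t=1$, and the empty set otherwise. Our first theorem gives the exact range of validity of \cite[Theorem~2]{BT}, together with the optimal rate.

\begin{theorem}\label{thm:BE}
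For all odd $n\ge3$ and all $t\ge1$,
\begin{equation}\label{eq:BE}
 c\min\Big(1,\sqrt{\tfrac nt}\Big)\le\inf_{a\in\mathbb R,\,b>0}d\Big(\frac{|\Soo(t)|-a}{b}\Big)
 \le d\Big(\frac{|\Soo(t)|-\frac{2n+1}3t}{\sqrt{v_nt}}\Big)\le C\min\Big(1,\sqrt{\tfrac nt}\Big).
\end{equation}
Hence $|\Soo(t)|$ is asymptotically normal if and only if $t/n\to\infty$. In that case all moments of $(|\Soo(t)|-\frac{2n+1}3t)/\sqrt{v_nt}$ converge as well. For $t\ge Cn$, the bounds \eqref{eq:BE} also hold with $L_n(t)$ in place of $|\Soo(t)|$.
\end{theorem}

For even $n$ and $t\gg n$, the largest component is a loop. To describe it, define
\[
 h(w)=\sum_{r=0}^m\binom mr\frac{(m+\theta)^{(r)}}{\theta^{(r)}}(-w)^r,\qquad
 \tilde h(w)=\sum_{r=1}^m\binom mr\frac{(m+\theta)^{(r)}}{\theta^{(r)}}(-w)^r\sum_{i=0}^{r-1}\frac1{m+\theta+i}.
\]
The Legendre polynomial $P_n(x)$ is a constant multiple of $x^{n-2m}h(x^2)$. So the zeros $0<w_1<\dots<w_m<1$ of $h$ are the squares of the positive zeros of $P_n$. Put $\gamma_k=\tilde h(w_k)/(2h'(w_k))$.

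\begin{theorem}\label{thm:loops}
The numbers $\gamma_k$ are positive, and the following hold.
\begin{enumerate}[(i)]
\item For fixed $n$ and $\ell$, the number of loops of size $2\ell$ in $\Br_n(t)$, divided by $t$, converges almost surely and in mean to
\begin{equation}\label{eq:mu}
 \mu_{n,\ell}=\sum_{k=1}^m\gamma_k(1-w_k)^{\ell-1}.
\end{equation}
\item If $t/n\to\infty$, with $n$ bounded or not, then
\[
 \sup_{\ell\ge1}\Big|\bP[L_n^\circ(t)<2\ell]-\exp\Big(-t\sum_{k=1}^m\frac{\gamma_k}{w_k}(1-w_k)^{\ell-1}\Big)\Big|\to0 .
\]
With probability tending to one, the largest loop is the largest component if $n$ is even, and the second largest if $n$ is odd.
\item If $t/n\to\infty$ and $n\to\infty$, then $\beta_nL^\circ_n(t)-\log(t/n)\to\mathsf G$ in distribution, where $\beta_n=-\frac12\log(1-w_1)$. Moreover, $n^2\beta_n$ tends to $\pi^2/8$ along even $n$ and to $\pi^2/2$ along odd $n$.
\end{enumerate}
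\end{theorem}

\begin{remark}
Formula \eqref{eq:mu} gives $\mu_{2,\ell}=\frac19(\frac23)^{\ell-1}$ and $\mu_{3,\ell}=\frac3{25}(\frac25)^{\ell-1}$, in agreement with \cite[Remark~8]{BT}. It also gives $\mu_{4,1}=\frac6{49}$, which is the direct count $\binom42/7^2$.
\end{remark}

We turn to $t\sim sn$. Fix $s>0$ and a parity. Let $(\cK_u)_{u>0}$ be the death process on the nonnegative integers of that parity which starts from infinity and jumps from $k$ to $k-2$ at rate $\binom k2$. We think of $\cK_u$ as a number of \emph{strings}. At each jump, a uniform pair of strings is joined and retired. Particles $1,\dots,r$ are born at independent uniform times in $[0,s]$, each as a \emph{free cluster}, and evolve as follows:
\begin{itemize}
\item each pair of free clusters merges at rate $4$;
\item each free cluster is absorbed by each current string at rate $2$;
\item each free cluster is retired at rate $1$.
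\end{itemize}
At time $s$, two particles are equivalent if they lie in the same cluster, on the same string, or on two joined strings. As the proof will show, these partitions are consistent in $r$ and exchangeable. Let $\xi_1\ge\xi_2\ge\cdots$ be the asymptotic frequencies of the resulting partition of $\mathbb N$.

\begin{theorem}\label{thm:crit}
Let $n\to\infty$ with fixed parity and $t/n\to s\in(0,\infty)$. If $L^{(1)}\ge L^{(2)}\ge\cdots$ are the component sizes of $\Br_n(t)$, then
\[
 \Big(K_t,\frac{L^{(1)}}{nt},\frac{L^{(2)}}{nt},\dots\Big)\to(\cK_s,\xi_1,\xi_2,\dots)
\]
in finite-dimensional distributions. The variable $\xi_1$ is almost surely positive and is not constant.
\end{theorem}

Finally, for $t\ll n$ the largest component behaves like the longest of $n$ independent games of gambler's ruin.

\begin{theorem}\label{thm:short}
Let $T$ be the time at which a simple random walk started at $1$ hits $\{0,t+1\}$. If $t/n\to0$, with $t$ bounded or not, then
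\[
 \sup_{k\ge1}\big|\bP[L_n(t)\le k]-\exp\big(-n\bP[T\ge k]\big)\big|\to0 .
\]
If also $t\to\infty$, then $-\log\big(\cos\frac\pi{t+1}\big)L_n(t)-\log(4n/t)\to\mathsf G$ in distribution.
\end{theorem}

\begin{remark}
Every sequence $(n,t)$ with $n+t\to\infty$ has a subsequence covered by one of these theorems. When both parameters grow, the picture is as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
Regime & First order of $L_n(t)$ & Fluctuations\\ \midrule
$t\ll n$ & $\frac2{\pi^2}t^2\log(n/t)$ & Gumbel, of order $t^2$\\ \addlinespace
$t\sim sn$ & $\xi_1nt$ & of order $n^2$\\ \addlinespace
$t\gg n$, $n$ odd & $\frac23nt$ & Gaussian, of order $\sqrt{n^3t}$\\ \addlinespace
$t\gg n$, $n$ even & $\frac8{\pi^2}n^2\log(t/n)$ & Gumbel, of order $n^2$\\ \bottomrule
\end{tabular}
\end{center}
Thus the parity of $n$ decides whether there is a giant component only when $t\gg n$. We give a rate of convergence only in the Gaussian regime, and we have no closed formula for the law of $\xi_1$.
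\end{remark}

\section{The arc process and P\'olya urns}\label{sec:urn}

Suppose that two points $p,q$ among $2e+2$ are joined by an auxiliary arc. A matching of all the points arises in a unique way from a matching of the other $2e$ points by one of $2e+1$ \emph{insertions}. Either $p$ is matched to $q$, or one of the $e$ edges $\{x,y\}$ is replaced by $\{x,p\},\{q,y\}$ or by $\{x,q\},\{p,y\}$. We call the inverse operation \emph{contracting} the arc. For a uniform matching, the contracted matching is uniform, and the insertion is uniform given the contracted matching.

\begin{lemma}\label{lem:K}
The process $(K_t)$ is a Markov chain with transition probabilities
\begin{equation}\label{eq:kernel}
 \mathsf p(k,l)=\frac{k!\,n!}{l!\,(k-l)!!\,(n-l)!!\,(n+k-1)!!},\qquad 0\le l\le k,\quad l\equiv n\pmod 2 .
\end{equation}
Moreover:
\begin{enumerate}[(i)]
\item $\bE[K_t]\le1+(e^{(t+1)/n}-1)^{-1}\le1+\frac n{t+1}$;
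\item $\bP[K_t\ge2]\le(3/4)^{\lfloor t/2n\rfloor}$;
\item $\bP[K_t\ge3]\ge(\frac{n-1}{n+2})^t$ if $n$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $K_t=k$, and contract in layer $t+1$ the slings that end in level $t$. Then $K_{t+1}$ is the number of edges between a $k$-set and an $n$-set in a uniform matching of their union. Counting gives \eqref{eq:kernel}, and the mean is $kn/(n+k-1)$.

Thus $\bE[K_{t+1}-1\mid K_t]=\phi(K_t-1)$, where $\phi(x)=\frac{(n-1)x}{n+x}$ is increasing and concave on $[-1,\infty)$. Since $1+1/\phi(x)=\frac n{n-1}(1+1/x)$, Jensen's inequality gives $\bE[K_t]-1\le((\frac n{n-1})^{t+1}-1)^{-1}$, and (i) follows. In particular $\bP[K_{2n}\ge2]\le\frac34$. Applying this to disjoint groups of $2n$ layers gives (ii).

For (iii), join all but three vertices of level $0$ in pairs by auxiliary arcs. The number of paths from the three remaining vertices to level $t$ is at most $K_t$. It evolves by \eqref{eq:kernel}, and $\mathsf p(3,3)=\frac{n-1}{n+2}$.
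\end{proof}

A \emph{window} is a subdiagram made of consecutive layers. It is \emph{blocked} if it has at most one transverse string of its own. No loop or sling meets both end levels of a blocked window, since it would have to cross the window twice.

Delete layers $1,\dots,i$ from $\Br_n(\infty)$. By Lemma~\ref{lem:K}(ii), the components meeting level $i$ are almost surely $m$ paths with both ends in level $i$ and, for odd $n$, one infinite \emph{ray}. We call these $m$ paths the \emph{arcs of generation $i$}, and give them an independent uniform order. An arc of generation $i+1$ lies in an arc of generation $i$, in the ray from level $i$, or in a loop with leftmost level $i+1$. We call this assignment the \emph{allocation} of generation $i+1$.

\begin{lemma}\label{lem:urn}
The allocations are independent, with the following law. Start with one table of weight $1$ for each arc of generation $i$, and one for the ray if $n$ is odd. The arcs of generation $i+1$ arrive in order. Each joins an existing table with probability proportional to its weight, or opens an empty table with probability proportional to $\frac12$. It then adds $1$ to the weight of its table. The new tables are the loops with leftmost level $i+1$.
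\end{lemma}

\begin{proof}
Condition on the layers beyond $i+1$ and on the orders of the generations beyond $i$. This determines all later allocations. In layer $i+1$, contract all arcs of generation $i+1$. The edges that remain correspond to the arcs and the ray of generation $i$.

Now insert the contracted arcs one by one. A path that has received $k$ arcs has $k+1$ edges in this layer, and a loop that has received $k$ arcs has $k$. There are two insertions for each edge, and one that creates a loop. This is the stated law, and it does not depend on the conditioning.
\end{proof}

The total initial weight, including the $\frac12$, is $m+\theta$. By the usual formula for P\'olya urns, a set of tables of initial weight $\alpha$ receives $b$ arcs with probability
\[
 q_\alpha(b)=\binom mb\frac{\alpha^{(b)}(m+\theta-\alpha)^{(m-b)}}{(m+\theta)^{(m)}} .
\]
This beta-binomial law is stochastically increasing in $\alpha$. Its factorial moments, which are polynomial identities in $\alpha$, are
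\begin{equation}\label{eq:fact}
 \sum_bq_\alpha(b)(b)_r=\frac{(m)_r\,\alpha^{(r)}}{(m+\theta)^{(r)}},\qquad
 \sum_bq_\alpha(b)(m-b)_r=\frac{(m)_r(m+\theta-\alpha)^{(r)}}{(m+\theta)^{(r)}} .
\end{equation}
A finite component of $\Br_n(\infty)$ with $a$ arcs in generation $i$ has $2a$ vertices in level $i$, and its next generation has law $q_a$. For the infinite component these become $2a+1$ and $q_{a+1}$.

To treat new loops in the same way, give each loop an independent uniform colour in $\{1,\dots,J\}$. A \emph{class} is the union of the loops with a given colour and a given leftmost level. At that level it behaves like a table of initial weight $1/(2J)$. Letting $J\to\infty$, the expected number of loops that start in a given level with $b\ge1$ arcs is
\begin{equation}\label{eq:nu}
 \nu(b)=\lim_{J\to\infty}Jq_{1/(2J)}(b)=\tfrac12\,\partial_\alpha q_\alpha(b)\big|_{\alpha=0}.
\end{equation}

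\section{The transverse string -- proofs}\label{sec:string}

Let $n$ be odd, and let $j_i$ be the number of arcs of generation $i$ in the infinite component. Then $j_0=0$, and $(j_i)$ is a Markov chain with kernel $Q(j,k)=q_{j+1}(k)$. Put $\pi(j)=(m)_j(\frac12)^{(m-j)}/(\frac32)^{(m)}$, which is the beta-binomial law with parameters $(1,\frac12)$. The chain is reversible with respect to $\pi$, because
\[
 \pi(j)Q(j,k)=\binom mj\binom mk\frac{(j+k)!\,(\frac12)^{(2m-j-k)}}{(\frac32)^{(2m)}} .
\]
Note that $\pi(0)=1/n$.

\begin{lemma}\label{lem:bridge}
For every function $F$,
\begin{equation}\label{eq:bridge}
 \bE\Big[\sum_{S}F(|S|)\Big]=n\,\bE\Big[F\Big(\sum_{i=0}^t(2j_i+1)\Big);\,j_t=0\Big],
\end{equation}
where $S$ runs over the transverse strings of $\Br_n(t)$. Any two rows of $Q^{2n}$ are at total variation distance at most $\frac34$, and $nQ^r(j,0)\le\frac32$ for all $j$ and all $r\ge2n$.
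\end{lemma}

\begin{proof}
The ray from level $t$ starts at a uniform vertex, independent of $\Br_n(t)$. We have $j_t=0$ exactly when this vertex is the end of a transverse string. That string is then the whole intersection of the infinite component with $\Br_n(t)$. This proves \eqref{eq:bridge}.

To start the chain from $j$, mark $j$ arcs of generation $0$, and count the arcs of generation $i$ that lie in the ray or in a marked arc. This count is at least $j_i$, with equality if $K_i=1$. Lemma~\ref{lem:K}(ii) now gives the total variation bound. Moreover, $nQ^r(j,0)\le nQ^r(0,0)=\bE[K_r]\le\frac32$ by \eqref{eq:bridge} and Lemma~\ref{lem:K}(i).
\end{proof}

\subsection*{Cumulants}
Write $Z=|\Soo(t)|-\frac{2n+1}3t$ and $M(u)=\bE[e^{uZ/n^2}]$.

\begin{lemma}\label{lem:cum}
There are absolute constants $u_0,C_0>0$ such that, for $t\ge C_0n$, the function $\log M$ is analytic and bounded by $Ct/n$ on the complex disc $|u|\le u_0$. The first three cumulants of $Z$ are
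\[
 O(n^2),\qquad v_nt+O(n^4),\qquad -\tfrac2{21}(2n^2+2n-1)v_nt+O(n^6).
\]
\end{lemma}

\begin{proof}
Let $f(j)=2j+1-\frac{2n+1}3$, so that $|f|\le n$, and let $Q_u(j,k)=Q(j,k)e^{uf(k)/n^2}$. We use the supremum norm on functions, and write $\Pi$ for the projection $g\mapsto\pi(g)$. By Lemma~\ref{lem:bridge}, $\|Q^{2nk}-\Pi\|\le2(\frac34)^k$. Hence the resolvent
\[
 (z-Q^{2n})^{-1}=\frac\Pi{z-1}+\sum_{k\ge0}z^{-k-1}(Q^{2nk}-\Pi)
\]
is bounded by $C$ on $\{|z|\ge\frac45,\ |z-1|\ge\frac1{10}\}$. Also $\|Q_u^{2n}-Q^{2n}\|\le e^{2|u|}-1$. For $|u|\le u_0$, a Neumann series therefore bounds the resolvent of $Q_u^{2n}$ on the same set. Integrating over its two boundary circles gives
\begin{equation}\label{eq:spec}
 Q_u^{2nk}=\Lambda(u)^k\,\Pi_u+O\big((\tfrac45)^k\big).
\end{equation}
Here $\Pi_u=\Pi+O(|u|)$ is a projection of rank one, $\Lambda$ is analytic, $\Lambda(0)=1$ and $|\Lambda-1|\le\frac1{10}$. All constants are independent of $n$.

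Write $t=2nk+r$ with $2n\le r<4n$, and put $g_u=nQ_u^r\mathbf 1_{\{0\}}$. Lemma~\ref{lem:bridge} gives $\|g_0\|\le\frac32$ and $\|g_u-g_0\|=O(|u|)$. Moreover $\Pi g_0=n\pi(0)=1$. By \eqref{eq:bridge} and \eqref{eq:spec},
\[
 \bE\Big[\sum_Se^{u(|S|-\frac{2n+1}3t)/n^2}\Big]=e^{u/n^2}(Q_u^{2nk}g_u)(0)=\Lambda(u)^k\big(1+O(|u|)+O((\tfrac89)^k)\big).
\]
The left-hand side differs from $M(u)$ by at most $2e^{C|u|t/n}\bE[K_t;K_t\ge3]$. By Lemma~\ref{lem:K}(i), $\bE[K_t;K_t\ge3]\le\frac32\bE[K_t-1]\le Ce^{-t/n}$, whereas $|\Lambda(u)|^k\ge(\frac9{10})^{t/2n}$. For small $u_0$ and large $C_0$ we thus have $|M(u)\Lambda(u)^{-k}-1|\le\frac12$, and so
\begin{equation}\label{eq:logM}
 \log M(u)=\frac t{2n}\log\Lambda(u)+O(1).
\end{equation}

By \eqref{eq:spec}, the same expansion holds for $\sum_{i=1}^tf(j_i)$ in place of $Z$ when the chain is stationary. Cauchy's estimates then show that the $p$-th cumulant of $Z$ is $\kappa_pt+O_p(n^{2p})$, where $\kappa_p$ is the limiting $p$-th cumulant per step of this stationary sum.

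By \eqref{eq:fact}, $Qf=\lambda f$ with $\lambda=\frac{n-1}{n+2}$. The beta-binomial moments give
\[
 \pi(f)=0,\qquad\pi(f^2)=\tfrac4{45}(n-1)(n+2),\qquad\pi(f^3)=-\tfrac2{21}(2n+1)\pi(f^2).
\]
By reversibility, $\bE_\pi[f(j_a)f(j_b)f(j_c)]=\lambda^{c-a}\pi(f^3)$ for $a\le b\le c$. With $\varrho=\frac\lambda{1-\lambda}=\frac{n-1}3$, we obtain $\kappa_1=0$, $\kappa_2=(1+2\varrho)\pi(f^2)=v_n$ and $\kappa_3=(1+6\varrho+6\varrho^2)\pi(f^3)$. These are the stated values.
\end{proof}

\subsection*{Central limit theorem}

\begin{proof}[Proof of Theorem~\ref{thm:BE}]
For $t\le C_0n$ the upper bound is trivial. The lower bound holds because $|\Soo(t)|$ has an atom of mass at least $c$ at $0$, by Lemma~\ref{lem:K}(iii). So assume $t\ge C_0n$, enlarging $C_0$ when necessary. Put $\eps=\sqrt{n/t}$ and $W=Z/\sqrt{v_nt}$. By Lemma~\ref{lem:cum}, for $|y|\le c/\eps$,
\begin{equation}\label{eq:cf}
 \log\bE[e^{iyW}]=-\frac{y^2}2+i\eps(A_1y+A_3y^3)+O\big(\eps^2(y^2+y^4)\big),
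\end{equation}
with real coefficients satisfying $|A_1|\le C$ and $c\le|A_3|\le C$. After decreasing $c$, this yields
\[
 \big|\bE[e^{iyW}]-e^{-y^2/2}\big|\le C\eps(|y|+y^4)e^{-y^2/4}.
\]
Esseen's inequality \cite[XVI.3]{Fel71} bounds $d(W)$ by $C/U+C\int_{-U}^U|\bE[e^{iyW}]-e^{-y^2/2}|\,dy/|y|$. Taking $U=c/\eps$ gives $d(W)\le C\eps$. For $p\ge3$ the $p$-th cumulant of $W$ is $O_p(\eps^{p-2})$, so all moments converge when $\eps\to0$.

For the lower bound, let $\Delta=d((W-a)/b)$. We may assume $\Delta\le\eps$, and then the upper bound forces $|a|+|b-1|\le C\eps$. Fix a smooth compactly supported $\psi$ such that $\int\psi(y)y^pe^{-y^2/2}\,dy$ equals $0$ for $p=1,2$ and $1$ for $p=3$. Set $g(x)=\int\psi(y)e^{iyx}\,dy$. For a standard normal $N$, equation \eqref{eq:cf} gives
\[
 \bE[g(W)]-\bE[g(a+bN)]=i\eps A_3+O(\eps^2).
\]
The left-hand side has modulus at most $\Delta\int|g'|$. Hence $\Delta\ge c\eps$.

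It remains to show that $\bP[L_n(t)\ne|\Soo(t)|]\le Ce^{-ct/n}$. Since $\Lambda'(0)=0$, equation \eqref{eq:logM} gives $\log M(-u)\le C+Cu^2t/n$. Choosing $u>0$ small,
\[
 \bP[|\Soo(t)|\le nt/3]\le M(-u)e^{-ut/3n}\le Ce^{-ct/n}.
\]
A loop or sling of size greater than $nt/3$ meets both ends of one of boundedly many fixed windows of $\lfloor t/10\rfloor$ layers. By Lemma~\ref{lem:K}(ii), this too has probability at most $Ce^{-ct/n}$.
\end{proof}

\section{Loops by size -- proofs}\label{sec:loops}

Here $n$ has either parity. For real $\alpha$, set
\[
 h_\alpha(w)={}_2F_1(-m,m+\theta-\alpha;\theta;w)=\sum_{r=0}^m\binom mr\frac{(m+\theta-\alpha)^{(r)}}{\theta^{(r)}}(-w)^r .
\]
Then $h_0=h$ and $\partial_\alpha h_\alpha|_{\alpha=0}=-\tilde h$.

\begin{lemma}\label{lem:gf}
Let $0<y\le1$ and $w=1-1/y$. For all $\alpha$,
\begin{equation}\label{eq:harm}
 \sum_{b=0}^mq_\alpha(b)\,y^bh_b(w)=h_\alpha(w).
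\end{equation}
If a finite component has $a$ arcs in some generation, then the total number $\Sigma$ of its arcs in later generations satisfies $\bE[y^\Sigma]=h_a(w)/h(w)$.
\end{lemma}

\begin{proof}
Euler's transformation ${}_2F_1(A,B;D;w)=(1-w)^{D-A-B}{}_2F_1(D-A,D-B;D;w)$ gives
\[
 y^bh_b(w)=\sum_{r=0}^m\frac{(m+\theta)^{(r)}(m-b)_r}{\theta^{(r)}\,r!}(-w)^r .
\]
Summing against $q_\alpha(b)$ with \eqref{eq:fact} proves \eqref{eq:harm}. Let $a_0=a,a_1,\dots$ be the successive numbers of arcs of the component. By \eqref{eq:harm}, $y^{a_1+\dots+a_i}h_{a_i}(w)$ is a bounded martingale. Its limit is $y^\Sigma h(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loops}(i)]
Define $\mu_{n,\ell}$ as the expected number of loops of size $2\ell$ in $\Br_n(\infty)$ with a given leftmost level $i\ge1$. As $i$ varies, these counts form a bounded, stationary, finitely dependent sequence. The law of large numbers follows, and we only have to prove \eqref{eq:mu}.

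By Lemma~\ref{lem:gf}, $\sum_\ell\mu_{n,\ell}y^\ell=\sum_{b\ge1}\nu(b)y^bh_b(w)/h(w)$. Differentiate \eqref{eq:harm} at $\alpha=0$ and use \eqref{eq:nu}. Up to additive constants, this series then equals
\[
 -\frac{\tilde h(w)}{2h(w)}=\mathrm{const}-\sum_k\frac{\gamma_k}{w-w_k}=\mathrm{const}+\sum_k\frac{\gamma_ky}{1-(1-w_k)y}.
\]
Extracting coefficients gives \eqref{eq:mu}. Differentiating the first equality at $w=0$ also gives
\begin{equation}\label{eq:sumrule}
 \sum_k\frac{\gamma_k}{w_k^2}=\frac m{2\theta}.
\end{equation}

Finally, $2\gamma_k$ is the derivative at $\alpha=0$ of the $k$-th zero of $h_\alpha$, and $h_\alpha(w)$ is proportional to the Jacobi polynomial $P_m^{(\theta-1,-\alpha)}(1-2w)$. For $A,B>-1$, each zero of $P_m^{(A,B)}$ has positive derivative in $B$ \cite[Theorem~6.21.1]{Sze75}. Hence $\gamma_k>0$.
\end{proof}

\subsection*{The largest loop}
Fix $\ell$. For a finite set $I\subset\{1,2,\dots\}$, let $W_I$ count the loops of $\Br_n(\infty)$ of size at least $2\ell$ with leftmost level in $I$. Then $\bE[W_I]=|I|\bar\mu(\ell)$, where $\bar\mu(\ell)=\sum_k\frac{\gamma_k}{w_k}(1-w_k)^{\ell-1}$.

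\begin{lemma}\label{lem:neg}
We have $\bE[W_I(W_I-1)]\le\bE[W_I]^2$.
\end{lemma}

\begin{proof}
Use $J$ colours, and call a class large if it has at least $\ell$ arcs in total. For two distinct classes, let $M_i$ and $M_i'$ be their conditional probabilities of being large, given the allocations and colours up to generation $i$.

The numbers of arcs of a class form a stochastically monotone Markov chain. So, given the past, $M_{i+1}$ and $M'_{i+1}$ are nondecreasing functions of the numbers $b$ and $b'$ of arcs that the two classes receive next. Given $b$, the variable $b'$ results from $m-b$ draws from the urn with the first class removed. It is therefore stochastically decreasing in $b$. Hence $M_{i+1}$ and $M_{i+1}'$ have nonpositive conditional covariance, and $M_iM_i'$ is a bounded supermartingale.

It follows that the events that the two classes are large are negatively correlated. Sum over pairs of classes and let $J\to\infty$.
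\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loops}(ii) and (iii)]
Let $R=t/n\to\infty$, let $\ell$ vary arbitrarily, and put $\rho=t\bar\mu(\ell)$. Set $b=\lceil nR^{2/3}\rceil$ and $g=\lceil nR^{1/3}\rceil$. Cut off $\lfloor t/(b+g)\rfloor$ consecutive stretches of $b+g$ layers. Let $I_r$ consist of the first $b$ levels after the left end of the $r$-th stretch. The sets $I_r$ contain a proportion $1-O(R^{-1/3})$ of all levels.

By Lemma~\ref{lem:K}(ii), outside an event of probability $O(e^{-cR^{1/3}})$, the last $g$ layers of every stretch form a blocked window. Then each loop starting in $I_r$ stays strictly inside the $r$-th stretch. The numbers of such inner loops of size at least $2\ell$ are independent for different $r$.

Suppose $\rho\le R^{1/10}$. The expected number of loops of size at least $2\ell$ that start in $\{1,\dots,t\}\setminus\bigcup_rI_r$ is $O(\rho R^{-1/3})$. By Lemma~\ref{lem:neg} and Bonferroni's inequality, $\bP[W_{I_r}\ge1]=b\rho/t+O((b\rho/t)^2)$. Taking the product over the stretches gives $\bP[L_n^\circ(t)<2\ell]=e^{-\rho}+o(1)$.

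If $\rho>R^{1/10}$, take $I=\bigcup_rI_r$. Lemma~\ref{lem:neg} and Chebyshev's inequality give $\bP[W_I=0]\le1/\bE[W_I]\to0$, so the same estimate holds. This proves the limit in (ii).

Now let $n\to\infty$ with fixed parity. By dominated convergence, $h(v/m^2)\to F(v)$ and $m\tilde h(v/m^2)\to vF'(v)$, locally uniformly in $\mathbb C$, where
\[
 F(v)=\sum_{r\ge0}\frac{(-v)^r}{r!\,\theta^{(r)}}=
 \begin{cases}\cos(2\sqrt v)&\text{if $n$ is even,}\\ \sin(2\sqrt v)/(2\sqrt v)&\text{if $n$ is odd.}\end{cases}
\]
By Hurwitz's theorem, $n^2w_k$ tends to $(k-\frac12)^2\pi^2$ or $k^2\pi^2$, respectively, and $\gamma_1/w_1\sim1/n$. Suppose $\ell/n^2\to\infty$. Then $w(1-w)^{\ell-1}$ decreases on $[w_2,1]$. By \eqref{eq:sumrule} and the positivity of the $\gamma_k$,
\[
 \sum_{k\ge2}\frac{\gamma_k}{w_k}(1-w_k)^{\ell-1}\le\frac m{2\theta}w_2(1-w_2)^{\ell-1}=o\big(n^{-1}(1-w_1)^\ell\big).
\]
Hence $t\bar\mu(\ell)\sim(t/n)e^{-2\beta_n\ell}$, and (iii) follows.

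In particular $L_n^\circ(t)/n^2\to\infty$ in probability. This also holds for bounded $n$, because $\bar\mu(\ell)>0$ for all $\ell$. On the other hand, for an integer $A$, the first and the last $2An$ layers are blocked with probability at least $1-2(\frac34)^A$. On this event all slings have size at most $2An^2$ and $K_t\le1$. Together with the last step in the proof of Theorem~\ref{thm:BE}, this identifies the rank of the largest loop.
\end{proof}

\section{The critical window -- proofs}\label{sec:crit}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Mark $r$ independent uniform vertices of $\Br_n(t)$, and reveal the layers from left to right. Suppose that $\Br_n(i)$ has $k$ transverse strings and $p$ marked slings ending in level $i$. Contract the other slings ending there. Layer $i+1$ becomes a uniform matching of $\mathbf X_{i+1}$ and $k+2p$ endpoints.

For bounded $k$, a given pair of these endpoints is matched with probability $n^{-1}+O(n^{-2})$, and two or more pairs are matched with probability $O(n^{-2})$. If no pair is matched, all $k+p$ paths continue separately. Otherwise we use the following counts. One pair joins two given strings into a sling at level $0$. Two pairs attach a given sling to a given string. Four pairs merge two given slings. One pair closes a given sling into a loop. Also, a mark in level $i$ falls on a previously unmarked sling with probability $1-O(1/n)$. Hence, from a bounded number of strings and on the time scale $n$, this finite Markov chain converges to the dynamics defined before Theorem~\ref{thm:crit}.

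Next we show that $K_{\lfloor un\rfloor}\to\cK_u$ in distribution for each $u>0$. Let $M\ge2$ have the parity of $n$, and let $\tau$ be the first time $i$ with $K_i\le M$. Lemma~\ref{lem:K}(i) gives $\bP[\tau>n/\sqrt M]\le(1+\sqrt M)/M$. For $2\le l\le M<k$, equation \eqref{eq:kernel} gives
\[
 \frac{\mathsf p(k,l-2)}{\mathsf p(k,l)}=\frac{l(l-1)}{(k-l+2)(n-l+2)}\le\frac{M^2}{n-M},
\]
so $\bP[K_\tau=M]\to1$. After time $\tau$, the rescaled chain converges to the death process started from $M$. The process $\cK$ reaches $M$ in expected time $O(1/M)$ and has no fixed jump times. Letting $M\to\infty$ proves the claim.

The levels of the marks, divided by $n$, converge to independent uniform points of $[0,s]$. We apply the claim at a small time $u$, which precedes all marks with probability close to one. It follows that $K_t$ and the partition of the marks into components converge jointly to $\cK_s$ and the partition of the particles. In particular, the limiting partitions are consistent and exchangeable. By the continuity of Kingman's correspondence \cite[Proposition~2.9]{Ber06}, convergence of these sampled partitions for every $r$ is equivalent to convergence of the ranked frequencies. Applying this conditionally on each value of $K_t$ gives the stated limit.

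To see that $\xi_1>0$, condition on $\cK$. Until the first merger, the particles are free during i.i.d.\ time intervals of positive length. The sum $O_r$ of the pairwise overlaps of the first $r$ intervals tends to infinity almost surely. So the probability $\bE[e^{-4O_r}]$ of seeing no merger tends to $0$. An exchangeable partition with a block that is not a singleton has $\xi_1>0$ almost surely.

Finally, condition on a path of $\cK$ with $\cK_s=k\ge2$. Two particles can become equivalent in three ways. They merge while free, which has probability at most $1/k$. They are absorbed by the same string, which has probability at most $1/k$. Or they land on two strings that are later joined, which by symmetry has probability at most $1/(k-1)$. Thus $\bE[\xi_1^2\mid\cK_s=k]\le3/(k-1)$. Since $\cK_s$ takes arbitrarily large values with positive probability, $\xi_1$ is not a positive constant.
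\end{proof}

\section{Short diagrams -- proofs}\label{sec:short}

Let $t/n\to0$. The case $t=1$ is trivial, so assume $t\ge2$. Put $\vartheta=\pi/(t+1)$, $\omega=\log(n/t)$ and $\eps=\sqrt{t/n}$. Write $\bP_x$ for the law of simple random walk from $x$, and $T$ for its hitting time of $\{0,t+1\}$. Diagonalising the killed walk gives
\begin{equation}\label{eq:srw}
 \bP_x[T>j]=\frac2{t+1}\sum_{\substack{1\le r\le t\\ r\text{ odd}}}\cot(r\vartheta/2)\sin(r\vartheta x)\cos^j(r\vartheta).
\end{equation}
For $j/t^2\to\infty$ only the terms $r=1$ and $r=t$ matter, and the second is $O(t^{-2})$ times the first. We get $\bP_1[T>j]\asymp t^{-1}\cos^j\vartheta$ and $\bP_x[T>j]=O(\cos^j\vartheta)$. If also $t\to\infty$, then
\begin{equation}\label{eq:srw2}
 \bP_1[T>j]\sim\tfrac4t\cos^j\vartheta,\qquad\bP_x[T>j]=\big(\tfrac4\pi\sin(\vartheta x)+o(1)\big)\cos^j\vartheta .
\end{equation}
So the second assertion of Theorem~\ref{thm:short} follows from the first.

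We have $\bP_1[T\ge k+1]\ge\frac12\bP_1[T\ge k]$. By monotonicity in $k$, it therefore suffices to consider sequences with $n\bP_1[T\ge k]\to\rho\in(0,\infty)$, and to prove that $\bP[L_n(t)\le k]\to e^{-\rho}$. For such a sequence, $\cos^k\vartheta\asymp t/n$ and $k\asymp t^2\omega$. In this section, implied constants may depend on $\rho$ and on the fixed integer $r$ introduced below.

Call a component \emph{thick} if it has more than $\eps n$ vertices in some level, and \emph{thin} otherwise.

\begin{lemma}\label{lem:thick}
The probability that $\Br_n(t)$ has a thick component is $O\big((n/t)e^{-c\sqrt{n/t}}\big)$.
\end{lemma}

\begin{proof}
It suffices to consider the components of $\Br_n(\infty)$ in levels $0,\dots,t$. Put $u_i=1/(t+1+i)$. By \eqref{eq:fact} and the inequality $(m)_r\le(m+\theta)^{(r)}$,
\[
 \sum_bq_\alpha(b)(1+u_{i+1})^b\le(1-u_{i+1})^{-\alpha}=(1+u_i)^\alpha .
\]
By \eqref{eq:nu}, it follows that $\sum_b\nu(b)((1+u_{i+1})^b-1)\le1/t$. Let $a_i(S)$ be the number of arcs of generation $i$ in a finite component $S$. Then
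\[
 \sum_S\big((1+u_i)^{a_i(S)}-1\big)+\frac{t-i}t,\qquad0\le i\le t,
\]
is a nonnegative supermartingale with initial value $O(n/t)$. For odd $n$, the process $(1+u_i)^{j_i}(t+1)/(t+1+i)$ is one as well. A thick component makes one of them exceed $ce^{c\eps n/t}$. The maximal inequality finishes the proof.
\end{proof}

\subsection*{Exploring a component}
Fix $r\ge0$. If we condition on $r$ given thin paths being components and remove them, what remains is a \emph{reduced diagram}. Its levels have sizes $n_i\in[(1-r\eps)n,n]$, and its layers are independent uniform matchings. Let $\Theta$ be the probability that it has a thick component. All estimates below are uniform in the $n_i$.

Choose a vertex $v$ and an adjacent layer $x$, and follow the component of $v$ starting in that layer. We compare the successive layers with a walk $X$, defined as follows. It starts at $x$. The vertex $v$ counts as a visit to its level, and each step between $i$ and $i+1$ counts as a visit to level $i$. At any time let
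\[
 d_i=n_i-\min\big(\text{number of visits to level }i\text{ so far},\ \lfloor\eps n\rfloor\big).
\]
From position $i$, the walk steps right with probability $d_i/(d_{i-1}+d_i)$, and left otherwise. It stops at the time $T^*$ when it hits $\{0,t+1\}$.

\begin{lemma}\label{lem:walk}
Uniformly in $x$ and in $|j-k|\le t^2$, we have $\bP[T^*>j]=\bP_x[T>j]+o(t/n)$.
\end{lemma}

\begin{proof}
Each step has probability $\frac12(1+O(\eps))$. If $t\le n^{1/6}$, then $\eps j\to0$, and the claim follows from $\bP_x[T>j]=O(t/n)$.

Let $t>n^{1/6}$. Define $Y_0=x$, and let $Y$ move by $n/d_i$ when $X$ steps from $i$ to $i+1$, and by $-n/d_{i-1}$ when $X$ steps from $i$ to $i-1$. Then $Y$ is a martingale. Its moves across a fixed level alternate in sign, and their lengths form a nondecreasing sequence in $[1,1+O(\eps)]$. Their sum thus differs by $O(\eps)$ from the corresponding sum for $X$. Hence $|Y-X|=O(\eps t)$ up to time $T^*$. After $T^*$, continue $Y$ as a simple random walk.

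Embed $Y$ in a Brownian motion $B$ by successive exit times of intervals, so that $Y_i=B(\varsigma_i)$. Conditionally on the past, the increments of $\varsigma$ have mean $1+O(\eps)$ and a uniformly bounded exponential moment. Put $\eta=\omega^{-2}$, so that $\eta\gg\eps$ and $\eta t\to\infty$. Bernstein's inequality for martingales gives
\[
 \bP[|\varsigma_j-j|>\eta j]\le2e^{-c\eta^2j}=o(t/n).
\]
Between embedding times, $B$ stays within distance $2$ of $Y$. So, up to an error $o(t/n)$, the value $\bP[T^*>j]$ lies between two probabilities. The first is that $B$ stays in $(\eta t,t-\eta t)$ until time $(1+\eta)j$. The second is that $B$ stays in $(-\eta t,t+\eta t)$ until time $(1-\eta)j$. Since $j/t^2\to\infty$ and $\eta j/t^2\to0$, the sine expansion of the Dirichlet heat kernel shows that both equal
\[
 \big(\tfrac4\pi\sin(\pi x/t)+o(1)\big)e^{-\pi^2j/2t^2}.
\]
As $j/t^3\to0$, this agrees with \eqref{eq:srw2} up to $o(t/n)$.
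\end{proof}

\begin{lemma}\label{lem:mean}
Fix $\delta\in(0,\frac12)$. In a reduced diagram, the expected number of path components with at least $k$ edges is $\rho+O(\delta)+o(1)+O(\Theta n/(\delta t))$. The expected number of loops of size greater than $k$ is $o(1)+O(\Theta n/t)$.
\end{lemma}

\begin{proof}
In layer $i$, the exploration moves to a uniform unvisited vertex of levels $i-1$ and $i$. The only exception is that in the other layer adjacent to $v$, it may also return to $v$. So, until the component is found to be thick, the exploration can be generated by running $X$ and closing the loop with probability $1/(d_{i-1}+d_i+1)$ at each stay in that layer. There are $O(\eps n)$ such stays. Given $X$, the probability of closing is therefore $O(\eps)$.

By Lemma~\ref{lem:walk}, the vertex $v$ lies on a loop of size greater than $k$ with probability $O(\eps t/n+\Theta)$. Summing over $v$ and dividing by $k$ proves the second claim.

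Similarly, for $|j-k|\le t^2$, the probability that $v$ lies on a path which continues for more than $j$ edges in the chosen direction is $\bP_x[T>j]+o(t/n)+O(\Theta)$. Each layer $x$ occurs in $2n(1+O(\eps))$ pairs $(v,x)$, and a path with $e$ edges is counted by $2(e-j)_+$ pairs. Let $D(j)$ be the sum of $(e-j)_+$ over all path components. Reversing time gives $\sum_x\bP_x[T=i]=\bP_1[T\ge i]$, and therefore
\begin{equation}\label{eq:D}
 \bE[D(j)]=n\sum_{i>j}\bP_1[T\ge i]+o(t^2)+O(nt\Theta).
\end{equation}

Put $a=\lceil\delta t^2\rceil$. The number of path components with at least $k$ edges lies between
\[
 \frac{D(k-1)-D(k-1+a)}a\qquad\text{and}\qquad\frac{D(k-a)-D(k)}a .
\]
For $|i-k|<a$ we have $n\bP_1[T\ge i]=\rho+O(\delta)+o(1)$. This is trivial if $a=1$, and otherwise it follows from \eqref{eq:srw} because $t^{-2}<\delta$. Inserting \eqref{eq:D} proves the first claim.
\end{proof}

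\begin{proof}[Proof of Theorem~\ref{thm:short}]
Let $N$ be the number of thin path components of $\Br_n(t)$ with at least $k$ edges. For large $n$, there are never more than $n(t+1)/k\le n/t$ components with at least $k$ edges. To compute $\bE[(N)_{r+1}]$, sum over the first $r$ paths and apply Lemma~\ref{lem:mean} to the reduced diagram. Discarding the thick paths in it costs at most $\Theta n/t$. We obtain
\[
 \bE[(N)_{r+1}]=\big(\rho+O(\delta)+o(1)\big)\bE[(N)_r]
 +O\Big(\delta^{-1}(n/t)^{r+1}\,\bP[\Br_n(t)\text{ has a thick component}]\Big).
\]
The last term tends to $0$ by Lemma~\ref{lem:thick}. Since $\delta$ is arbitrary, induction gives $\bE[(N)_r]\to\rho^r$ for every $r$. Hence $N$ is asymptotically Poisson with mean $\rho$.

By Lemmas~\ref{lem:thick} and~\ref{lem:mean}, with probability tending to one there is no thick component and no loop of size greater than $k$. On this event, $L_n(t)\le k$ holds if and only if $N=0$. Therefore $\bP[L_n(t)\le k]\to e^{-\rho}$.
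\end{proof}

\end{document}
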